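\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fp}{\mathfrak{p}}
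\newcommand{\Crit}{\mathsf{Crit}}
\newcommand{\Cut}{\mathsf{Cut}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Euclidean size of geodesics in LQG]{The Euclidean size of geodesics in Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\gamma\in(0,2)$, the $\gamma$-Liouville Quantum Gravity (LQG) metric is the scaling limit of Liouville first passage percolation (LFPP). Its geodesics are fractal curves with a deterministic Euclidean Hausdorff dimension $\Delta>1$. We prove that the Euclidean length of an LFPP geodesic at mollification scale $\e$ is $\e^{1-\Delta+o(1)}$. This establishes the existence of the geodesic length exponent and confirms, for continuum LFPP, a prediction of Gwynne and Pfeffer. We also show that every LQG geodesic has Minkowski dimension $\Delta$, that the infinite geodesic hits a disk of radius $r$ with probability $r^{2-\Delta+o(1)}$, and that $\Delta$ is continuous in $\gamma$. Finally, we prove a dimension drop: the LQG length of a geodesic is carried by a set of Euclidean dimension strictly smaller than $\Delta$. The proofs build on the idea, used by Basu, Bhatia and Ganguly for the infinite geodesic, that coalescence and independence across scales yield a law of large numbers in the logarithm of the scale.
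\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A shortest path through a random medium has two lengths: its weight, which it minimizes, and its Euclidean length, which it does not. In first passage percolation on $\Z^d$, the weight obeys a law of large numbers by subadditivity. That argument says nothing about the Euclidean length, whose asymptotics have been a separate problem since the work of Hammersley and Welsh \cite{HW65}; see \cite{Bat24}.

The same distinction appears in Liouville Quantum Gravity (LQG), already at the level of exponents. Here the medium is the exponential of a Gaussian free field (GFF). Mollifying the field at scale $\e$ gives the metric called Liouville first passage percolation (LFPP), whose limit as $\e\to0$ is the LQG metric \cite{DDDF20,GM21}. The weight of an LFPP geodesic is known to follow a power law in $\e$ \cite{DG20}. For its Euclidean length there are polynomial lower bounds \cite{DZ19,FG24} and upper bounds \cite{GP19}, which do not match. Gwynne and Pfeffer \cite[Section 2]{GP19} defined an upper length exponent for a lattice version of LFPP, and predicted that it is the Minkowski dimension of the geodesics of the limiting metric. Fan and Goswami \cite{FG24} point out that lower bounds for LFPP lengths and for LQG dimensions do not imply each other, even if the geodesics converge.

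\begin{question}\label{q}
Does the Euclidean length of an LFPP geodesic have an exponent? If so, is it given by the dimension of LQG geodesics?
\end{question}

We answer both parts affirmatively for every $\gamma\in(0,2)$. We work with the continuum version of LFPP, which is the one used to construct the metric. Our starting point is the work of Basu, Bhatia and Ganguly \cite{BBG24} on the environment seen from the infinite geodesic. They used coalescence to cut that geodesic into pieces determined locally by the field, and the independence of the GFF across scales to obtain a law of large numbers. We apply this idea to covering numbers, around all points of all geodesics at once.

\subsection{Definitions and notations}
We write $\D_r(z)$, $\oD_r(z)$ and $\T_r(z)$ for the open disk, closed disk and circle of radius $r$ about $z$, and $\C_{(r,s)}(z)$ for the open annulus. The center is omitted when it is $0$. The symbols $\diam$, $\dist$ and $\dim_H$ always refer to the Euclidean metric. The least number of open disks of radius $r$ needed to cover $E$ is $\cN(E,r)$. We set
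\[
r_k=e^{-k},\qquad \Lambda_k=r_k\Z^2 .
\]

Fix $\gamma\in(0,2)$. Let $d_\gamma$ be the dimension of $\gamma$-LQG, $\xi=\gamma/d_\gamma$ and $Q=2/\gamma+\gamma/2$. Let $h$ be a whole plane GFF with average zero on $\T_1$, and let $D=D_h$ be its LQG metric. For a metric $d$, the length of a path $\pi$ is $\ell(\pi;d)$, and $\ell(\pi)=\ell(\pi;D)$. The induced metric $d(\cdot,\cdot;U)$ is the infimum of lengths of paths in $U$. A \emph{$d$-geodesic} is a non-constant shortest path, parametrized by $[0,1]$ at constant speed. A \emph{geodesic} is a $D$-geodesic.

We denote by $\Gamma(u,v)$ the geodesic between fixed points $u,v$, and by $\Gamma$ the infinite geodesic from $0$. For $\delta>0$, let
\[
\fF_\delta(d)=\{w:\ w\text{ lies on a $d$-geodesic with both endpoints outside }\D_\delta(w)\},\qquad \fF_\delta=\fF_\delta(D).
\]
Finally, let $h^*_\e$ be the convolution of $h$ with the heat kernel at time $\e^2/2$. The LFPP metric is
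\[
D^\e(u,v)=\inf_{\pi:u\to v}\int_\pi e^{\xi h_\e^*(z)}|dz|,
\]
where the infimum is over rectifiable paths.

\subsection{Main results}
Geodesics are known to have a deterministic Hausdorff dimension \cite{GPS22,BK26}, which exceeds $1$ \cite{FG24}. Our first result shows that this number also governs covering numbers and hitting probabilities.

\begin{maintheorem}\label{main1}
There is a deterministic $\Delta=\Delta(\gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, every geodesic $P$ satisfies
\[
\dim_H P=\lim_{r\to0}\frac{\log\cN(P,r)}{\log(1/r)}=\Delta .
\]
\item[(ii)] For fixed $z\ne0$ and $\delta>0$, both $\P(\Gamma\cap\D_r(z)\neq\emptyset)$ and $\P(\fF_\delta\cap\D_r(z)\ne\emptyset)$ equal $r^{2-\Delta+o(1)}$ as $r\to0$.
\item[(iii)] The function $\gamma\mapsto\Delta(\gamma)$ is continuous on $(0,2)$.
\end{enumerate}
\end{maintheorem}

\noindent\textbf{The length exponent.} The second result answers Question \ref{q}.

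\begin{maintheorem}\label{main2}
Fix a compact set $S$ and $\delta,\zeta>0$. With probability tending to $1$ as $\e\to0$, every $D^\e$-geodesic in $S$ of diameter at least $\delta$ has Euclidean length between $\e^{1-\Delta+\zeta}$ and $\e^{1-\Delta-\zeta}$.
\end{maintheorem}

\noindent\textbf{Dimension drop.} One might hope to read off $\Delta$ from the behavior of a geodesic near a point sampled from its LQG length. The third result shows that such points form a set of smaller dimension.

\begin{maintheorem}\label{main3}
There is a deterministic $\Delta'<\Delta$ such that, almost surely, every geodesic $P$ has a Borel subset $E$ with $\dim_HE\le\Delta'$ and $P(t)\in E$ for Lebesgue almost every $t$.
\end{maintheorem}

\begin{remark}
We do not compute $\Delta$. Two of our inputs are recent preprints: the strong confluence theorem of \cite{BK25}, used throughout, and the continuity theorem of \cite{Kav25}, used only for Theorem \ref{main1}(iii).
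\end{remark}

\section{Idea of proofs}

\subsection{Locally determined segments}
In \cite{BBG24}, the geodesic $\Gamma$ regenerates in annuli about its starting point. Elsewhere it is covered by countably many geodesics between rational points, each determined by the nearby field. We call the interior segments of such rational geodesics \emph{probe segments}. By strong confluence, finitely many of them cover the bulk of all macroscopic geodesics in a bounded region.

The difficulty is that the field around an interior point of a geodesic is biased by the presence of the geodesic. Our replacement for regeneration is Proposition \ref{p:plant}. Take any two behaviors that probe segments show with positive probability. The proposition says that, on average over scales, a positive fraction of the length of a geodesic lies in places where both behaviors occur side by side.

\subsection{Proof sketch for Theorems \ref{main1} and \ref{main2}}
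A segment with a small covering number cannot contain one with a large covering number. If both kinds had positive probability, Proposition \ref{p:plant} would produce more disjoint pieces than fit in a geodesic. Hence $K^{-1}\log\cN(\sigma,r_K)$ concentrates around a number $a_K$ that is the same for all probe segments $\sigma$.

Now fix a large $K$. With high probability, all geodesics in a disk have covering exponent close to $a_K$ over the next $K$ scales. This event is local and is stable under uniform approximation of the metric. By independence across scales, every point sees it fail nearby at only a small proportion of scales. Two tree constructions then show that the exponent $a_K$ persists over all scales. They apply equally to $D$, to LFPP, and to LQG metrics with nearby values of $\gamma$.

\subsection{Proof sketch for Theorem \ref{main3}}
Adding a function to $h$ can change the relative LQG lengths of two pieces of a geodesic without changing their shapes. So, with positive probability, LQG length is not proportional to Euclidean size along a probe segment. By Proposition \ref{p:plant}, this occurs at a positive proportion of scales. The relative entropy of the two ways of measuring the geodesic therefore grows linearly in the number of scales, and this gives the dimension drop.

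\subsection{Related work on the dimension of geodesics}
Gwynne, Pfeffer and Sheffield \cite{GPS22} proved that geodesics from a fixed point have a deterministic Hausdorff dimension, and an explicit upper bound appears in \cite{GP22}. The closest work to ours is that of Bhatia and Kavvadias \cite{BK26}. They extend the zero--one law to interior segments of all geodesics by laying down small typical geodesics along them. As they note, these might a priori cover a vanishing fraction of the length. Proposition \ref{p:plant} gives a positive fraction per scale, uniformly in the prescribed behavior, and we need both features.

Steering a geodesic by a bump function is a technique from \cite{GM21,DG23a,BK25}. The use of short loops in annuli to control geodesics goes back to \cite{MQ20}. Building a Cantor set inside a curve to bound its dimension is in the spirit of \cite{AB99}. Deducing a dimension drop from an entropy gap is familiar from harmonic measure on Galton--Watson trees \cite{LPP95}.

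\subsection*{Organisation of the paper}
Section \ref{s:prelim} states the results that we quote, and Section \ref{s:cons} draws some consequences. Proposition \ref{p:plant} is proved in Section \ref{s:plant}. Section \ref{s:crit} establishes and iterates the finite-size criterion. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s:proofs}, and Theorem \ref{main3} in Section \ref{s:drop}.

\section{Preliminaries}\label{s:prelim}

\subsection{The GFF and the LQG metric}
We say that an event is \emph{determined by $h$ on $U$} if, up to a null set, it depends only on $h|_U$ modulo additive constants. Modulo constants, the law of $h$ is invariant under translations, rotations and dilations. For $f\in C_c^\infty(\C)$ and a non-negative functional $G$ of the field modulo constants, the Cameron--Martin formula gives
\begin{equation}\label{e:cm}
\E\,G(h)=\E\Big[G(h+f)\exp\big(-(h,f)_\nabla-\tfrac12(f,f)_\nabla\big)\Big],
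\end{equation}
where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product.

For a length metric $d$ and a continuous $f$, let $d_f$ be the length metric obtained by weighting $d$-length by $e^{\xi f}$. We use the following properties from \cite{DFGPS20,GM21,GM21b}.
\begin{itemize}
\item Almost surely, $D$ is a length metric that induces the Euclidean topology, and closed $D$-bounded sets are compact.
\item (Locality) For a fixed open set $U$, the metric $D(\cdot,\cdot;U)$ is a function of $h|_U$.
\item (Weyl scaling) Almost surely, $D_{h+f}=(D_h)_f$ for every continuous $f$.
\item (Covariance) For a fixed $\psi(z)=\lambda z+b$ with $\lambda\in\C\setminus\{0\}$, almost surely $D_h(\psi(\cdot),\psi(\cdot))=|\lambda|^{\xi Q}D_{h\circ\psi}$.
\end{itemize}
The shortest path between two fixed disjoint compact sets is almost surely unique \cite[Lemma 2.7]{DG23a}, and so is $\Gamma$ \cite[Proposition 4.4]{GPS22}. In particular, the law of the set $\Gamma$ is invariant under rotations and dilations about $0$.

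\subsection{Inputs from the literature}

\begin{proposition}[{\cite[Theorem 2 and Proposition 6]{BK25}}]\label{p:sc}
The following hold almost surely.
\begin{enumerate}
\item[(i)] Suppose that geodesics $P_m$ converge to a geodesic $P$ in the Hausdorff sense. Then, for any neighborhood $O$ of the endpoints of $P$, we have $P_m\setminus O=P\setminus O$ for all large $m$.
\item[(ii)] For every geodesic $P$ and $0<s<t<1$, there are rational points $u,v$ with $P([s,t])\subseteq\Gamma(u,v)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Lemma 3.1]{GM20}}]\label{p:iter}
Fix $0<s_1<s_2<1$. Let $\rho_i>0$ satisfy $\rho_{i+1}\le s_1\rho_i$, and let $E_i$ be determined by $h$ on $\C_{(s_1\rho_i,s_2\rho_i)}$. Let $Z_m$ be the number of events among $E_1,\dots,E_m$ that occur. Consider the statement
\[
\text{if $\P(E_i)\ge q$ for all $i$, then $\P(Z_m<bm)\le Ce^{-cm}$ for all $m$.}
\]
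\begin{enumerate}
\item[(i)] Given $c>0$ and $b\in(0,1)$, it holds for some $q<1$ and $C$.
\item[(ii)] Given $q>0$, it holds for some $b,c>0$ and $C$.
\end{enumerate}
The constants depend only on $s_1,s_2$ and the given parameters.
\end{proposition}

\begin{proposition}\label{p:conv}
Convergence of metrics below is locally uniform on $\C\times\C$.
\begin{enumerate}
\item[(i)] \cite[Theorem 1.1]{GM21} Suitable deterministic multiples of $D^\e$ converge to $D$ in probability as $\e\to0$.
\item[(ii)] \cite[Section 2.3]{DG23b} There are continuous fields $\widehat h_\e^*$ such that $\widehat h^*_\e(z)$ is a weighted average of $h$ over $\D_{\e\log(1/\e)}(z)$, and $\widehat h^*_\e-h^*_\e\to0$ locally uniformly, almost surely.
\item[(iii)] \cite[Theorem 1.5]{Kav25} If $\gamma_m\to\gamma\in(0,2)$, then suitable deterministic multiples of the $\gamma_m$-LQG metrics of $h$ converge to $D$ in probability.
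\end{enumerate}
\end{proposition}

\subsection{Comments regarding measurability}
Continuous length metrics form a standard Borel space, on which passing to an induced metric is measurable; see \cite[Section 3]{BBG24}. Some events below quantify over paths, compact sets or metrics. They are analytic or co-analytic in the relevant local data. Hence they agree up to null sets with Borel functions of those data.

\section{Consequences of confluence and of independence across scales}\label{s:cons}

\subsection{Probe segments}
A \emph{probe} is a tuple $\fp=(u,v,s,t)$ of distinct rational points $u,v$ and rationals $0<s<t<1$. Its \emph{segment} $\sigma_\fp$ is $\Gamma(u,v)|_{[s,t]}$, reparametrized linearly by $[0,1]$. An \emph{interior arc} of a geodesic is a non-trivial closed subarc that avoids its endpoints. Applying Proposition \ref{p:sc}(ii) to a slightly longer arc shows that every interior arc is contained in a probe segment. It also contains one.

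\begin{lemma}\label{l:finite}
Fix $\delta\in(0,1)$. Almost surely, there is a finite set of probe segments such that their union contains $\fF_\delta\cap\oD_3$, and every geodesic in $\oD_3$ of diameter at least $\delta$ contains one of them.
\end{lemma}
\begin{proof}
Let $\mathscr G$ be the set of geodesics in $\oD_4$ of diameter at least $\delta$. It is compact by the Arzel\`a--Ascoli theorem. By Proposition \ref{p:sc}(i), each $P\in\mathscr G$ has a neighborhood in $\mathscr G$ with two properties. First, all its members contain $P([1/3,2/3])$. Second, the points of a member at distance at least $\delta$ from that member's endpoints lie in one fixed interior arc of $P$. Take a finite subcover. Every $w\in\fF_\delta\cap\oD_3$ lies on a member of $\mathscr G$ with endpoints on $\T_\delta(w)$, so both claims follow.
\end{proof}

\begin{lemma}\label{l:localsc}
The following holds almost surely. Let $\sigma^\circ$ be an interior arc of a geodesic $\sigma$, and let $O\supset\sigma^\circ$ be open. Let $\pi_m$ be a geodesic of a length metric whose induced metric on $O$ is a constant multiple of $D(\cdot,\cdot;O)$. If $\pi_m\to\sigma$ uniformly in some parametrization, then $\sigma^\circ\subseteq\pi_m$ for large $m$.
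\end{lemma}
\begin{proof}
Let $O'\subset O$ be a compact neighborhood of $\sigma^\circ$. Choose $\rho>0$ such that geodesics between points of $O'$ at distance at most $\rho$ stay in $O$. Then every subpath of $\pi_m$ in $O'$ of diameter at most $\rho$ is a $D$-geodesic. Cover $\sigma^\circ$ by the middle thirds of finitely many subarcs of $\sigma$ that lie in the interior of $O'$ and have diameter less than $\rho$. Apply Proposition \ref{p:sc}(i) to each.
\end{proof}

\subsection{Every point sees few bad scales}
Fix $R=e^{17}$, and let $U$ be either $\D_6$ or $\C_{(4,9)}$. Suppose that each pair $(z,k)$ with $k\ge0$ and $z\in\Lambda_k$ is declared \emph{bad} on an event determined by $h$ on $z+r_kU$, and \emph{good} otherwise. A point $w$ \emph{sees} $(z,k)$ if
\[
|w-z|\le Rr_k\quad\text{and}\quad\dist(w,z+r_kU)\ge r_k .
\]
Let $V_n(w)$ be the number of $k\in\{0,\dots,n-1\}$ such that $w$ sees some bad pair $(z,k)$.

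\begin{lemma}\label{l:chain}
For each $\beta\in(0,1)$ there is $p(\beta)>0$ with the following property. Let $S$ be compact. Suppose that $\P((z,k)\text{ is bad})\le p(\beta)$ whenever $k<n$ and $\dist(z,S)\le R+2$. Then
\[
\P\Big(\sup_{w\in S}V_n(w)>\beta n\Big)\le Ce^{-3n},\qquad C=C(\beta,S).
\]
\end{lemma}
\begin{proof}
Fix $w'\in\Lambda_n$ within $r_n$ of $S$. For $k<n$, let $B_k$ be the event that some bad $(z,k)$ satisfies $|w'-z|\le(R+1)r_k$ and $\dist(w',z+r_kU)\ge r_k/2$. This event is determined by $h$ on $\C_{(r_k/3,(R+11)r_k)}(w')$. Its probability is at most $(2R+3)^2p(\beta)$.

Split the indices $k$ into a fixed number of residue classes, so that Proposition \ref{p:iter}(i) applies to the events $B_k^c$ in each class. If $p(\beta)$ is small, the probability that more than $\beta n$ of the $B_k$ occur is at most $Ce^{-5n}$. There are $O(e^{2n})$ choices of $w'$. Each $w\in S$ is within $r_n$ of one of them, and $V_n(w)$ is then at most the number of $B_k$ that occur.
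\end{proof}

\subsection{The shortest crossing of an annulus}
Let $\Pi$ be the shortest path from $\T_1$ to $\T_2$. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $\Pi$.

Call $(z,k)$ \emph{$M$-regular} if some loop in $\C_{(5r_k,6r_k)}(z)$ surrounds $z$ and has length at most $M\,D(\T_{7r_k}(z),\T_{8r_k}(z))$. This event is determined by $h$ on $z+r_k\C_{(4,9)}$. Its probability does not depend on $(z,k)$, and tends to $1$ as $M\to\infty$. When $U=\C_{(4,9)}$, every point of $\oD_{3r_k}(z)$ sees $(z,k)$.

\begin{lemma}\label{l:shortcut}
Let $k\ge3$ and let $(z,k)$ be $M$-regular. The part of $\Pi$ between its first and last visits to $\oD_{3r_k}(z)$ has length at most $M\,D(\T_{7r_k}(z),\T_{8r_k}(z))$.
\end{lemma}
\begin{proof}
Let $s\le t$ be the times of these visits. The sets $\T_1\cup\Pi([0,s])$ and $\T_2\cup\Pi([t,1])$ are connected. Each meets $\oD_{3r_k}(z)$ and leaves $\D_{6r_k}(z)$, so each meets the loop. Since $\Pi$ is a shortest crossing, $\Pi|_{[s,t]}$ is no longer than the loop.
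\end{proof}

When $U=\D_6$, a point does not see the disks that contain it. The next lemma controls the $\mu$-mass of bad disks all the same.

\begin{lemma}\label{l:badmass}
There are $p_0>0$ and $C$ with the following property. Let $U=\D_6$, and suppose that each pair with $k<n$ is bad with probability at most $p_0$. Then, with probability at least $1-Ce^{-3n}$,
\[
\sum_{k=3}^{n-1}\mu\Big(\bigcup_{z:\,(z,k)\text{ bad}}\oD_{3r_k}(z)\Big)\le \frac n4 .
\]
\end{lemma}
\begin{proof}
Choose $M$ so large that Lemma \ref{l:chain}, with $\beta=1/8$ and $S=\oD_2$, applies to the failure of $M$-regularity. Outside its exceptional event, the irregular pairs contribute at most $n/8$.

Let $(z,k)$ be regular and bad, and set $A=\{w:7r_k\le|w-z|\le8r_k\}$. If $\Pi$ meets $\oD_{3r_k}(z)$ then it crosses $A$, because $\diam\Pi\geq 1>16r_k$. Lemma \ref{l:shortcut} thus gives $\mu(\oD_{3r_k}(z))\le M\mu(A)$. Every point of $A$ sees $(z,k)$, and a point lies in at most $300$ such annuli for each $k$. So these pairs contribute at most $300M\int V_n\,d\mu$. Take $p_0=p(1/(2400M))$.
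\end{proof}

\section{Prescribed segments along a geodesic}\label{s:plant}

Let $\cA_1,\cA_2$ be Borel sets of paths $[0,1]\to\C$, closed under time reversal. Restrictions of paths to intervals are reparametrized linearly. We write $|\cdot|$ for Lebesgue measure on $[0,1]$.

Given $N$, let $X_k$ be the set of $t\in[0,1]$ for which there are a closed interval $J$ and disjoint closed intervals $I_1,I_2\subset J$ such that
\begin{itemize}
\item $\Pi|_{I_i}\in\cA_i$ and $|I_i|\ge|J|/N$ for $i=1,2$;
\item $\diam\Pi(J)\le8r_k$;
\item $t\in I_2$, and $\Pi(t)$ is at distance at least $r_k/N$ from both endpoints of $\Pi|_{I_2}$.
\end{itemize}
These intervals are nested. Fix an integer $m_N$ with $8e^{-m_N}<1/N$. Suppose that $t\in X_k\cap X_{k'}$ with $k'\ge k+m_N$, and mark the intervals at level $k'$ with primes. Then $J'$ contains $t$ but neither endpoint of $I_2$. Hence
\begin{equation}\label{e:nest}
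J'\subset I_2\qquad\text{and}\qquad|I_2'|\le(1-1/N)|I_2| .
\end{equation}

\begin{proposition}\label{p:plant}
Given probes $\fp_1,\fp_2$ and $q>0$, there is $N$ such that the following holds for all $n\ge N$ and all $\cA_1,\cA_2$. If
\begin{equation}\label{e:hyp}
\P(\lambda\sigma_{\fp_i}+b\in\cA_i)\ge q\qquad\text{for }i=1,2,\ \lambda\in[r_{2n},1],\ b\in\C,
\end{equation}
then $\sum_{k<n}\E|X_k|\ge n/N$.
\end{proposition}

The proof rests on a lemma that steers a shortest path through two given segments, whatever the metric is outside a disk. Set
\[
\tau=\min\{D(\T_{1/2},\T_1),\,D(\T_{3/2},\T_2)\}.
\]
An \emph{exterior} is a triple $(d,A,B)$ of the following kind. The metric $d$ is a boundedly compact length metric on $\C$ with the Euclidean topology, and $d(\cdot,\cdot;\D_3)=D(\cdot,\cdot;\D_3)$. The sets $A,B$ are compact, disjoint from $\oD_2$, and satisfy
\begin{equation}\label{e:ext}
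d(A,B)\ge d(A,\T_1)+d(B,\T_1)+2\tau .
\end{equation}
Note that \eqref{e:ext} holds if a shortest path from $A$ to $B$ meets $\oD_{1/2}$.

Fix a countable set of smooth functions with values in $[0,1]$ and compact support in $\D_{3/2}$. Choose it so that, whenever a compact set lies in an open subset of $\D_{3/2}$, some member equals $1$ on the former and is supported in the latter. Let $\cF$ be an enumeration of the functions $L(\phi_+-\phi_-)$, where $L$ is a positive integer and $\phi_\pm$ are members of this set.

\begin{lemma}\label{l:force}
The following holds almost surely. Let $\sigma_1,\sigma_2\subset\D_{1/2}$ be geodesics, each the unique one between its endpoints, with
\begin{equation}\label{e:elig}
\ell(\sigma_1)+\ell(\sigma_2)<\min\{\tau,D(\sigma_1,\sigma_2)\}.
\end{equation}
Let $\sigma_i^\circ$ be an interior arc of $\sigma_i$. Say that $f$ \emph{serves} an exterior $(d,A,B)$ if
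\begin{enumerate}
\item[(a)] $f$ vanishes near $\sigma_1^\circ\cup\sigma_2^\circ$, and $d_f(A,B)\le d(A,B)$;
\item[(b)] every $d_f$-shortest path from $A$ to $B$ has a subpath in $\oD_2$, of $d_f$-length at most $\tau$, that contains $\sigma_1^\circ\cup\sigma_2^\circ$.
\end{enumerate}
Then there is a finite subset of $\cF$ such that every exterior is served by one of its members.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{p:plant} assuming Lemma \ref{l:force}]
\emph{Step 1: candidate segments.} Fix $(z,k)$ with $k<n$. In Steps 1 and 2, all metric quantities refer to the rescaled field $\tilde h=h(z+2r_k\,\cdot)$. Write $\fp_i=(u_i,v_i,s_i,t_i)$. Choose $R_0>1$, larger than all $|u_i|$ and $|v_i|$, with
\[
\P\big(3D(u_i,v_i)<D(u_i,\T_{R_0})\big)\ge1-q/2\qquad(i=1,2).
\]
For $j\ge1$ let $\psi_j(y)=e^{-2j}(1+y/(8R_0))$. The disks $\psi_j(\D_{2R_0})$ are disjoint and lie in $\D_{1/2}$. Let $\sigma_{i,j}$ be the geodesic from $\psi_j(u_i)$ to $\psi_j(v_i)$, and let $\sigma^\circ_{i,j}=\sigma_{i,j}|_{[s_i,t_i]}$.

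Call $\sigma_{i,j}$ \emph{confined} if $3\ell(\sigma_{i,j})<D(\psi_j(u_i),\psi_j(\T_{R_0}))$. Call it \emph{successful} if, in addition, $z+2r_k\sigma^\circ_{i,j}\in\cA_i$. Success is determined by $\tilde h$ on $\psi_j(\D_{2R_0})$. By \eqref{e:hyp}, it has probability at least $q/2$ once $n$ is large in terms of $j$ and $R_0$.

Fix two disjoint blocks $\mathcal J_1,\mathcal J_2$ of consecutive positive integers. Call $(j_1,j_2)\in\mathcal J_1\times\mathcal J_2$ \emph{eligible} if $\sigma_{1,j_1}$ and $\sigma_{2,j_2}$ are confined and their lengths sum to less than $\tau$. The distance between two such confined geodesics exceeds twice the length of either, so an eligible pair satisfies \eqref{e:elig}.

If the blocks are long, Proposition \ref{p:iter}(ii) shows that each contains a successful index with probability close to $1$. If they also start far out, the condition on the lengths holds with probability close to $1$, by continuity of $D$. We choose the blocks so that an eligible pair of successful geodesics exists with probability at least $1-p_0/2$.

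\emph{Step 2: good pairs.} Declare $(z,k)$ good if all of the following hold.
\begin{enumerate}
\item There is an eligible pair of successful geodesics.
\item For each eligible pair, every exterior is served by one of the first $N_1$ members of $\cF$.
\item For each eligible pair and $i=1,2$, we have $\ell(\sigma^\circ_{i,j_i})\ge\tau/N_1$, and at least half of the length of $\sigma^\circ_{i,j_i}$ is at Euclidean distance at least $1/N_1$ from both its endpoints.
\item $D(x,y;\D_3)\le N_1\tau$ for all $x,y\in\oD_{1/2}$.
\item $(\tilde h,f)_\nabla+\frac12(f,f)_\nabla\le N_2$ for the first $N_1$ members $f$ of $\cF$.
\end{enumerate}
Goodness is determined by $\tilde h$ on $\D_3$, that is, by $h$ on $\D_{6r_k}(z)$. Conditions (2)--(5) do not involve $\cA_1$ or $\cA_2$. By Lemma \ref{l:force}, we can choose $N_1$ and then $N_2$, depending only on $\fp_1,\fp_2,q$, so that $(z,k)$ is bad with probability at most $p_0$.

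Let $\Lambda'_k$ be the set of $z\in\Lambda_k$ at distance more than $4r_k$ from $\T_1\cup\T_2$. The path $\Pi$ meets these circles only at its endpoints. So the expected $\mu$-mass of their $5r_k$-neighborhood tends to $0$ as $k\to\infty$. The disks $\oD_{r_k}(z)$, $z\in\Lambda_k$, cover the plane. Lemma \ref{l:badmass} therefore gives, for large $n$,
\begin{equation}\label{e:goodmass}
\sum_{k<n}\sum_{z\in\Lambda_k'}\E\big[\mu(\oD_{r_k}(z));\,(z,k)\text{ good}\big]\ge n/2 .
\end{equation}

\emph{Step 3: changing the field.} Define $X_k$ with $N_1$ in place of $N$, and set
\[
G_{z,k}(h)=|\{t\in X_k:\Pi(t)\in\oD_{r_k}(z)\}|.
\]
Suppose that $z\in\Lambda_k'$, that $(z,k)$ is good, and that $\Pi$ meets $\oD_{r_k}(z)$. The rescaled metric and the rescaled circles $\T_1,\T_2$ then form an exterior. Take the pair from (1) and the function $f$ from (2), and let $f_{z,k}=f((\cdot-z)/(2r_k))$.

The shortest crossing for $h+f_{z,k}$ contains both segments, and is no longer than $\Pi$. By (b) and (3), at least half of the second segment lies in the set $X_k$ of the new field. By (3) and (4), the length of $\Pi$ in $\oD_{r_k}(z)$ is at most $N_1^2$ times the length of that segment. Hence
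\[
G_{z,k}(h+f_{z,k})\ge\mu(\oD_{r_k}(z))/(2N_1^2).
\]
Sum over the $N_1$ choices of $f$, and use \eqref{e:cm} and (5). This yields
\[
\E\big[\mu(\oD_{r_k}(z));\,(z,k)\text{ good}\big]\le2N_1^3e^{N_2}\,\E\,G_{z,k}(h).
\]
Since $\sum_zG_{z,k}\le9|X_k|$, we obtain from \eqref{e:goodmass} that $\sum_{k<n}\E|X_k|\ge n/(36N_1^3e^{N_2})$. The sets $X_k$ increase with $N$, so any sufficiently large $N$ works.
\end{proof}

\subsection{Proof of Lemma \ref{l:force}}
We connect the two segments to $\T_1$ by cheap corridors with expensive walls. Write $\ell_0=\ell(\sigma_1)+\ell(\sigma_2)$, and let $\tau'>\ell_0$ be the right side of \eqref{e:elig}. For any exterior, paths in $\D_3$ have the same length under $d$ and $D$. In particular,
\begin{equation}\label{e:agree}
\min\{\tau,d(p,p')\}=\min\{\tau,D(p,p')\}\qquad\text{for }p\in\oD_{1/2},\ p'\in\C .
\end{equation}

Suppose that the lemma fails. For each $m$, choose an exterior $(d_m,A_m,B_m)$ served by none of the first $m$ members of $\cF$. Let $x_m,y_m$ be points of $\T_1$ that are $d_m$-closest to $A_m,B_m$ respectively. By \eqref{e:ext},
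\[
D(x_m,y_m;\D_3)\ge d_m(x_m,y_m)\ge2\tau.
\]
Along a subsequence, $x_m\to x$ and $y_m\to y$ with $x\ne y$.

By the Schoenflies theorem, there are disjoint simple arcs $T_0,T_1,T_2$ such that the concatenation $T_0\sigma_1T_1\sigma_2T_2$ is a simple arc from $x$ to $y$ with interior in $\D_1$. Let $T=T_0\cup T_1\cup T_2$. Denote the endpoints of the five pieces, in order, by
\begin{equation}\label{e:list}
x,\ u_1,\ v_1,\ u_2,\ v_2,\ y .
\end{equation}

\emph{Step 1: the function $f$.} For $\eta>0$, call the closed disks of radius $\eta$ about these six points \emph{gates}. Set
\[
\omega=\sup\{D(p,p';\D_3):p,p'\in\oD_2,\ |p-p'|\le\eta\},
\]
which tends to $0$ with $\eta$. Take $\eta$ so small that $\ell_0+7\omega<\tau'$, and that the closed $\eta$-neighborhoods of the $T_i$ are disjoint, lie in $\D_{3/2}$, and avoid a fixed neighborhood of $\sigma_1^\circ\cup\sigma_2^\circ$.

Choose $\rho<\eta/5$ such that each point of $\sigma_1\cup\sigma_2\cup(\C\setminus\D_1)$ outside the open gates is at distance more than $5\rho$ from $T$. Let $W$ be the set $\{3\rho\le\dist(\cdot,T)\le4\rho\}$ with the open gates removed. Choose
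\begin{itemize}
\item $\phi_+$ equal to $1$ on $W$ and supported in $\{2\rho<\dist(\cdot,T)<5\rho\}\cap\D_1\setminus(\sigma_1\cup\sigma_2)$;
\item $\phi_-$ equal to $1$ on $\{\dist(\cdot,T)\le\rho\}$ and supported in $\{\dist(\cdot,T)<2\rho\}$.
\end{itemize}
Let $f=L(\phi_+-\phi_-)$. We take $L$ so large that two things hold. Every path in $W$ of diameter at least $\rho$ has $d_f$-length greater than $\tau$. Any two points within $\rho/2$ of the same $T_i$ are joined in $\D_3$ by a path of $d_f$-length less than $\omega/3$. Neither requirement depends on the exterior.

Now choose $m$ such that $f$ is among the first $m$ members of $\cF$ and $|x_m-x|,|y_m-y|<\rho/2$. Drop $m$ from the notation for the exterior, and put $\Sigma=d(A,\T_1)+d(B,\T_1)$. Travel from $A$ to $x_m$, then along the corridors and $\sigma_1,\sigma_2$ to $y_m$, and then to $B$. Since $f\le0$ on $\sigma_1\cup\sigma_2$ and outside $\D_1$,
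\begin{equation}\label{e:upper}
d_f(A,B)\le\Sigma+\ell_0+\omega .
\end{equation}
Thus (a) holds. So some $d_f$-shortest path $P$ from $A$ to $B$ violates (b).

\emph{Step 2: the route of $P$.} The function $f$ vanishes outside $\oD_{1+\eta}$, so $P$ visits this disk by \eqref{e:ext} and \eqref{e:upper}. Let $P^*$ be the part of $P$ between its first and last visits. The rest of $P$ has length at least $\Sigma-2\omega$. Hence
\begin{equation}\label{e:middle}
\ell(P^*;d_f)\le\ell_0+3\omega<\tau ,
\end{equation}
and in particular $P^*\subset\oD_2$.

Consider a subpath of $P$ that avoids the open gates. By \eqref{e:middle}, it cannot cross $W$. So it either stays within distance $4\rho$ of $T$, or stays at distance more than $3\rho$ from $T$. In the second case we call it \emph{outer}. Along an outer subpath $f\ge0$.

The path $P$ itself is not outer, by \eqref{e:ext} and \eqref{e:upper}, so it meets a gate. Let $p,p'$ be the centers of the first and last gates it meets. The initial and final parts of $P$ are outer, so
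\[
\ell(P;d_f)\ge d(A,p)+d(p',B)-2\omega .
\]
If $p=p'$, or if one of them lies in $\D_{1/2}$, the right side is at least $\Sigma+\tau-2\omega$. This contradicts \eqref{e:upper}. Hence $\{p,p'\}=\{x,y\}$.

Next consider a subpath that joins two different gates and avoids the open gates. It is part of $P^*$. If it stays within $4\rho$ of $T$, its gates are at the two ends of one $T_i$. If it is outer, the $d$-distance between the centers of its gates is at most $\ell_0+5\omega$, by \eqref{e:middle}. On the other hand $d(x,y)\ge2\tau-2\omega$. By \eqref{e:agree}, every other pair of centers apart from $\{u_1,v_1\}$ and $\{u_2,v_2\}$ is at $d$-distance at least $\tau'$. So the centers are $u_i,v_i$ for some $i$.

The successive gates met by $P$ therefore form a nearest-neighbor walk on the list \eqref{e:list}, from one end to the other. For $i=1,2$, it follows that $P^*$ has an outer subpath $\pi_i$ between the gates at $u_i$ and $v_i$, and that these two subpaths do not overlap. Each has $d_f$-length at least $\ell(\sigma_i)-2\omega$. By \eqref{e:middle},
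\[
\ell(\pi_i;D)\le\ell(\pi_i;d_f)\le\ell(\sigma_i)+5\omega .
\]

\emph{Step 3: conclusion.} Let $\eta\to0$. Since $\sigma_i$ is the unique geodesic between its endpoints, the paths $\pi_i$, suitably oriented and parametrized, converge uniformly to $\sigma_i$. The functions $f$ vanish on a fixed neighborhood of $\sigma_i^\circ$. So Lemma \ref{l:localsc} gives $\sigma_i^\circ\subset\pi_i$ for small $\eta$. Then $P^*$ is a subpath as in (b), which is a contradiction. \qed

\section{A finite-size criterion for the dimension}\label{s:crit}

We first show that covering exponents concentrate. We then turn this into a local event that is stable under approximation of the metric. Finally, we iterate that event over all scales.

\subsection{Concentration of covering exponents}
Let $Y_K(\fp)=K^{-1}\log\cN(\sigma_\fp,r_K)$. Fix a probe $\fp_0$, and let $a_K$ be a median of $Y_K(\fp_0)$. Since $\sigma_{\fp_0}$ is a non-constant planar curve, $a_K\in[1/2,3]$ for large $K$.

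\begin{proposition}\label{p:conc}
For every probe $\fp$, we have $Y_K(\fp)-a_K\to0$ in probability as $K\to\infty$.
\end{proposition}
\begin{proof}
Suppose not. Then there are probes $\fp_1,\fp_2$, one of which is $\fp_0$, a number $q>0$, and thresholds $c_K$ such that, for infinitely many $K$,
\[
\P(Y_K(\fp_1)\ge c_K+q)\ge q\qquad\text{and}\qquad\P(Y_K(\fp_2)\le c_K-q)\ge q .
\]
Take $N$ from Proposition \ref{p:plant}, and fix $n>Nm_N$. Let $\cA_1$ be the set of paths $\pi$ with $\cN(\pi,r_K)>e^{c_KK}$, and let $\cA_2$ be its complement. A dilation by $\lambda\in[r_{2n},1]$ changes covering numbers by a factor bounded in terms of $n$. So \eqref{e:hyp} holds for some large $K$.

A path in $\cA_2$ has no subpath in $\cA_1$. By \eqref{e:nest}, each $t$ therefore lies in at most $m_N$ of the sets $X_k$. Thus $\sum_{k<n}|X_k|\le m_N<n/N$, which contradicts Proposition \ref{p:plant}.
\end{proof}

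\subsection{The criterion}
\begin{definition}
Let $d$ be a length metric and $\theta\ge0$. A path $\pi\subset\oD_3$ is \emph{$\theta$-short} if $\ell(\pi;d)\le(1+\theta)\,d(\pi(0),\pi(1);\D_4)$. The condition $\Crit_{K,\zeta}(d,\theta)$ consists of two statements.
\begin{enumerate}
\item[(L)] Every $\theta$-short path of diameter at least $1$ contains at least $e^{(a_K-\zeta)K}$ points at mutual distances at least $r_K$.
\item[(U)] The points of $\oD_1$ that lie on $\theta$-short paths with both endpoints on $\T_3$ can be covered by at most $e^{(a_K+\zeta)K}$ open disks of radius $r_K$.
\end{enumerate}
We say that it holds \emph{at $(z,k)$} if it holds for $d(z+r_k\,\cdot,z+r_k\,\cdot)$.
\end{definition}
The condition depends only on $d(\cdot,\cdot;\D_4)$ up to a multiplicative constant. It becomes stronger as $\theta$ increases. Every $d$-geodesic in $\oD_3$ is $0$-short.

\begin{lemma}\label{l:crit}
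Given $\zeta,p>0$, the following holds for all large $K$. Let $d_m$ be random length metrics on $\C$ with the Euclidean topology that converge in law to $D$, locally uniformly. Let $\theta_m\to0$. Then
\[
\limsup_{m\to\infty}\P\big(\Crit_{K,\zeta}(d_m,\theta_m)\text{ fails}\big)<p .
\]
\end{lemma}
\begin{proof}
Choose $\delta\in(0,1/2)$ such that, with probability at least $1-p/4$,
\begin{equation}\label{e:close}
D(x,y)<\tfrac12D(\T_3,\T_4)\quad\text{for all }x,y\in\oD_3\text{ with }|x-y|\le2\delta .
\end{equation}
By Lemma \ref{l:finite} and Proposition \ref{p:conc}, for large $K$ the following hold with probability at least $1-p/4$.
\begin{itemize}
\item Every geodesic in $\oD_3$ of diameter at least $\delta$ contains at least $e^{(a_K-\zeta)K}$ points at mutual distances at least $2r_K$.
\item The set $\fF_\delta\cap\oD_3$ lies in a union $O$ of at most $e^{(a_K+\zeta)K}$ open disks of radius $r_K$.
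\end{itemize}
By Skorokhod's theorem, we may assume that $d_m\to D$ almost surely. It suffices to prove that, on the events above, the criterion holds for all large $m$.

For large $m$, \eqref{e:close} implies that $d_m(x,y;\D_4)=d_m(x,y)$ for $x,y\in\oD_3$ with $|x-y|\le2\delta$. By chaining, $d_m(\cdot,\cdot;\D_4)$ is bounded on $\oD_3\times\oD_3$, uniformly in $m$. Now take any subpath of a $\theta_m$-short path, with endpoints $x,y$ at most $2\delta$ apart. Its length is at most $d_m(x,y)+o(1)$, since it exceeds $d_m(x,y;\D_4)$ by no more than the whole path exceeds its own minimum. So any sequence of such subpaths has a uniformly convergent subsequence, and the limit is constant or a geodesic.

If (L) fails infinitely often, stop the offending paths when they first reach distance $\delta$ from their starting points. A subsequential limit is a geodesic of diameter at least $\delta$. Its $2r_K$-separated points are approximated by $r_K$-separated points on the offending paths, which is a contradiction.

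If (U) fails infinitely often, there are points $w_m\in\oD_1\setminus O$ on $\theta_m$-short paths with endpoints on $\T_3$. Follow each path in both directions from $w_m$ until it hits $\T_\delta(w_m)$. Passing to a limit gives a point of $\fF_\delta\cap\oD_1$ outside $O$, which is again a contradiction.
\end{proof}

\subsection{From $K$ scales to all scales}
The next statement is deterministic. Given a length metric $d$, let some pairs $(z,k)$ be labeled bad, including every pair at which $\Crit_{K,\zeta}(d,0)$ fails. Define $V_n$ with $U=\D_6$. Thus $w$ sees $(z,k)$ when $7r_k\le|w-z|\le Rr_k$.

\begin{proposition}\label{p:tree}
Fix $\zeta\in(0,1/100)$, and let $K$ be large in terms of $\zeta$. Let $S$ be compact and $\delta>0$. Suppose that $n$ is large in terms of $\zeta,K,S,\delta$, and that $V_n\le\zeta n$ on $S$. Then every $d$-geodesic $P\subset S$ with $\diam P\ge\delta$ satisfies
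\[
e^{(a_K-40\zeta)n}\le\cN(P,r_n)\le e^{(a_K+40\zeta)n}.
\]
The upper bound also holds for $\cN(\fF_\delta(d)\cap S,r_n)$. If $V_n\le\zeta n$ on $S$ for all large $n$, then $\dim_HP\ge a_K-40\zeta$.
\end{proposition}

\begin{proof}
\emph{Lower bounds.} We build a tree whose nodes are pairs $(w,k)$ with $w\in P$, and call $k$ the level of the node. The root is any point of $P$, with a fixed level $k_0$ such that $r_{k_0}\le\delta$. Let $b=\lceil e^{(a_K-\zeta)K}\rceil$.

Given a node $(w,k)$, let $j\ge k+5$ be the first level at which no bad $(z,j)$ satisfies $8r_j\le|w-z|\le12r_j$. Set $j=\infty$ if there is no such level. Suppose that $j<\infty$. Since $\diam P>22r_j$, there is a subpath of $P$ that starts on $\T_{10r_j}(w)$ and ends on first reaching distance $r_j$ from its start. Let $z\in\Lambda_j$ be within $r_j$ of that start. Then $(z,j)$ is good. By (L), the subpath contains $b$ points at mutual distances at least $r_{j+K}$. These points, with level $j+K$, are the children of $(w,k)$.

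Summing a geometric series shows that all descendants of $(w,k)$ lie within $12r_j\le r_k/10$ of $w$. In particular, each descendant sees a bad pair at every level in $[k+5,j-5]$. The level increases by $j+K-k$ from $(w,k)$ to its children. This is at most $K+9$ plus the number of levels in that range. So a node $(w,k)$ of generation $i$, with $k\le n$, satisfies
\[
\min\{j,n\}-k_0\le i(K+9)+5+V_n(w).
\]
Let $g_n=\lfloor(1-2\zeta)n/(K+9)\rfloor$, and take $n\ge k_0/\zeta$. For $i<g_n$, the last display gives $\min\{j,n\}+K\le n$. By induction, the tree has $b^{g_n}$ nodes in generation $g_n$, all of level at most $n$.

Two distinct nodes of this generation descend from distinct siblings of some level $k\le n$. These nodes, and any descendants of them, are therefore at least $4r_k/5\geq 4r_n/5$ apart. If $K\ge9/\zeta$ and $n$ is large, then $b^{g_n}\ge e^{(a_K-11\zeta)n}$. This proves the lower bound for $\cN(P,r_n)$.

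If the hypothesis holds for all large $n$, the tree is the full $b$-ary tree. Each infinite branch converges to a point of $P$. The image of the uniform measure on branches gives mass at most $b^{-g_n}$ to any disk of radius $r_n/4$. The mass distribution principle yields the bound on $\dim_HP$.

\emph{Upper bounds.} Fix $0\le k_0\le n$ and $z_0\in\Lambda_{k_0}$. Let $E_0=\fF_{4r_{k_0}}(d)\cap S\cap\oD_{r_{k_0}}(z_0)$. We claim that
\begin{equation}\label{e:claim}
\cN(E_0,r_n)\le C_Ke^{(a_K+38\zeta)n}.
\end{equation}
We build a tree of triples $(z,k,E)$, where $z\in\Lambda_k$ and $\emptyset\ne E\subset\oD_{r_k}(z)$. The root is $(z_0,k_0,E_0)$. A child at $(z',k')$ carries the set $E\cap\oD_{r_{k'}}(z')$, and is discarded if that set is empty. A node is a leaf if $k+16+K>n$.

For any other node, consider the points $z'\in\Lambda_{k+16}$ for which $\oD_{r_{k+16}}(z')$ meets $E$. There are at most $25e^{32}$ of them. Each bad $(z',k+16)$ gives one child. For each good one, (U) shows that $E\cap\oD_{r_{k+16}}(z')$ is covered by at most $25e^{(a_K+\zeta)K}$ lattice disks of level $k+16+K$. Each of these gives a child. The sets carried by the children cover $E$.

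Call the node \emph{crowded} if two of its bad points $z'$ are at least $14r_{k+16}$ apart. In that case every point of $E$ sees one of the two. So each branch has at most $\zeta n$ crowded nodes. A node that is not crowded has at most $900$ bad points $z'$.

Put $s=a_K+2\zeta\ge1/2$. Give a child at level $k'$ of a node at level $k$ the weight $e^{-s(k'-k)}$. For large $K$, the total weight of the children of an uncrowded node is at most
\[
625e^{32-\zeta K}+900e^{-8}\le1 .
\]
For a crowded node it is at most $1+25e^{32}\le e^{36}$. Divide the weights at crowded nodes by $e^{36}$. The products of weights along the branches then sum to at most $1$, and each is at least $e^{-sn-36\zeta n}$. So there are at most $e^{(a_K+38\zeta)n}$ leaves. The set carried by a leaf is covered by $C_K$ disks of radius $r_n$, which proves \eqref{e:claim}.

The set $\fF_\delta(d)\cap S$ is covered by boundedly many sets of the form $E_0$. For $P$, sort its points by their distance to the nearer endpoint. Those at distance at least $4$ are covered by boundedly many sets $E_0$ with $k_0=0$. For $1\le k\le n$, those at distance in $[4r_k,4r_{k-1})$ are covered by boundedly many with $k_0=k$. The rest are covered by boundedly many disks of radius $r_n$. Summing \eqref{e:claim} completes the proof.
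\end{proof}

\section{The proofs of Theorems \ref{main1} and \ref{main2}}\label{s:proofs}

Throughout this section, $\zeta$ is small. We take $K$ large enough for Proposition \ref{p:tree}, and for Lemma \ref{l:crit} with $p=p(\zeta)$ from Lemma \ref{l:chain}. Note that $p(\zeta)$ does not depend on $\gamma$.

\begin{proof}[Proof of Theorem \ref{main1}]
(i) Label $(z,k)$ bad when $\Crit_{K,\zeta}(D,0)$ fails there. By Lemma \ref{l:crit} with $d_m=D$, and by covariance, this has probability at most $p(\zeta)$. By Lemma \ref{l:chain} and the Borel--Cantelli lemma, almost surely, for each compact $S$ we have $V_n\le\zeta n$ on $S$ for all large $n$.

Proposition \ref{p:tree} now shows that the Hausdorff dimension and the upper and lower Minkowski dimensions of every geodesic are within $40\zeta$ of $a_K$. This holds for each small rational $\zeta$ and all large $K$. Hence $a_K$ converges to a deterministic limit $\Delta$, and all three dimensions equal $\Delta$. For later use, we record that $|a_K-\Delta|\le40\zeta$.

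(ii) We always have $\cN(\fF_\delta\cap S,r_n)\le Ce^{2n}$, while the exceptional event of Lemma \ref{l:chain} has probability $O(e^{-3n})$. So Proposition \ref{p:tree} gives $\E\,\cN(\fF_\delta\cap\oD_2,r)\le r^{-\Delta-o(1)}$. The law of $\fF_\delta$ is translation invariant. Integrating over centers in $\D_1$, we get
\[
\P(\fF_\delta\cap\D_r(z)\ne\emptyset)\le4r^2\,\E\,\cN(\fF_\delta\cap\oD_2,r)\le r^{2-\Delta-o(1)} .
\]
Since $\Gamma\setminus\D_\delta\subset\fF_\delta$, taking $\delta<|z|/2$ gives the upper bound for $\Gamma$.

Let $\varphi(r)=\P(\Gamma\cap\D_r(1)\ne\emptyset)$. By invariance, $\P(\Gamma\cap\D_r(z)\ne\emptyset)=\varphi(r/|z|)$. The path $\Gamma$ contains a geodesic that crosses $\C_{(2,3)}$. By (i), its $r$-neighborhood almost surely has area at least $r^{2-\Delta+o(1)}$ inside $\C_{(1,4)}$. The expectation of this area is at most $15\pi\varphi(r)$. So $\varphi(r)\ge r^{2-\Delta+o(1)}$. The lower bound for $\fF_\delta$ follows by taking $|z|>2\delta$ and using translation invariance.

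(iii) Let $\gamma_m\to\gamma$, and let $d_m$ be the $\gamma_m$-LQG metric. We keep the numbers $K$ and $a_K$ associated with $\gamma$. By Proposition \ref{p:conv}(iii) and Lemma \ref{l:crit}, $\Crit_{K,\zeta}(d_m,0)$ fails with probability at most $p(\zeta)$ for large $m$. Lemma \ref{l:chain} and Proposition \ref{p:tree} then give $|\Delta(\gamma_m)-a_K|\le40\zeta$. Hence $|\Delta(\gamma_m)-\Delta(\gamma)|\le80\zeta$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $L=\log(1/\e)$ and $n=\lfloor L-\sqrt L\rfloor$. Let $\widehat D^\e$ be the LFPP metric built from $\widehat h^*_\e$. By Proposition \ref{p:conv}(ii), there are deterministic $\theta_\e\to0$ such that the event
\[
\Omega_\e=\big\{e^{2\xi|\widehat h_\e^*-h_\e^*|}\le1+\theta_\e\text{ on the $(R+10)$-neighborhood of }S\big\}
\]
has probability tending to $1$.

Consider pairs with $k<n$ and $\dist(z,S)\le R+2$. Label $(z,k)$ bad if $\Crit_{K,\zeta}(\widehat D^\e,\theta_\e)$ fails there. For small $\e$ we have $\e L\le r_n$, so this event is determined by $h$ on $\D_{6r_k}(z)$. On $\Omega_\e$, comparing lengths in the two metrics gives, at each such pair,
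\begin{equation}\label{e:sandwich}
\Crit_{K,\zeta}(D^\e,3\theta_\e)\ \Longrightarrow\ \Crit_{K,\zeta}(\widehat D^\e,\theta_\e)\ \Longrightarrow\ \Crit_{K,\zeta}(D^\e,0).
\end{equation}
Up to a multiplicative constant, $D^\e(z+r_k\,\cdot,z+r_k\,\cdot)$ has the law of $D^{\e/r_k}$. Moreover $\e/r_k\le e^{-\sqrt L}$. Apply Proposition \ref{p:conv}(i), Lemma \ref{l:crit} and the first implication in \eqref{e:sandwich}. For small $\e$, each of these pairs is bad with probability at most $p(\zeta)$. All other pairs may be labeled bad without affecting $V_n$ on $S$.

By Lemma \ref{l:chain}, the second implication in \eqref{e:sandwich}, and Proposition \ref{p:tree}, the following holds with probability tending to $1$. Every $D^\e$-geodesic $P\subset S$ of diameter at least $\delta$ satisfies
\[
e^{(\Delta-80\zeta)n}\le\cN(P,r_n)\le e^{(\Delta+80\zeta)n}.
\]
Since $r_n/\e=\e^{-o(1)}$, we have $\cN(P,\e)=\e^{o(1)}\cN(P,r_n)$.

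It remains to pass to Euclidean length, which is at least $\e(\cN(P,\e)-1)$. For the upper bound, the oscillation of $h_\e^*$ on a fixed disk of radius $2\e$ has the law of the oscillation of $h_1^*$ on $\D_2$. This variable has Gaussian tails. By a union bound, with probability tending to $1$ the oscillation is at most $C\sqrt L$ on every disk of radius $\e$ that meets $S$.

Compare the part of $P$ between its first and last visits to the closure of such a disk with a straight segment. The Euclidean length of $P$ inside the disk is then at most $2\e e^{\xi C\sqrt L}$. So the total Euclidean length is $\e^{1+o(1)}\cN(P,\e)$. Since $\zeta$ is arbitrary, the theorem follows.
\end{proof}

\section{Dimension drop: proof of Theorem \ref{main3}}\label{s:drop}

Let $\Cut_r(\pi)$ be the least number of consecutive subpaths of diameter at most $r$ into which $\pi$ can be cut. We use this count because it is almost additive along a path. We first compare it with covering numbers, then show that it is not proportional to LQG length, and then convert this into entropy.

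\begin{lemma}\label{l:cut}
Almost surely, $\Cut_{r_m}(\Pi)\le e^{(\Delta+o(1))m}$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Pair up consecutive pieces of a minimal cutting. This gives at least $(\Cut_{r_m}(\Pi)-1)/2$ non-overlapping subpaths of diameter greater than $r_m$.

Fix $\beta\in(0,1)$ and let $m'=\lceil(m+4)/(1-\beta)\rceil$. Choose $M$ so that Lemma \ref{l:chain} applies to the failure of $M$-regularity. Almost surely, for large $m$, every point of $\Pi$ then lies in $\oD_{r_k}(z)$ for some regular $(z,k)$ with $m+3\le k<m'$.

One of our subpaths that meets such a disk must cross $\C_{(7r_k,8r_k)}(z)$, because $r_m>16r_k$. By Lemma \ref{l:shortcut}, at most $M+2$ of the subpaths meet the disk. Thus $\Cut_{r_m}(\Pi)\le C(M+2)m'\cN(\Pi,r_{m'})$. Apply Theorem \ref{main1}(i) and let $\beta\to0$.
\end{proof}

Call a path $\pi$ \emph{$(r,c)$-uneven} if there are intervals $I',I''\subset[0,1]$ of length at least $c$ with
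\[
\frac{\Cut_r(\pi|_{I'})-2}{|I'|}\ge(1+c)\,\frac{\Cut_r(\pi|_{I''})+2}{|I''|}.
\]

\begin{lemma}\label{l:uneven}
There are a probe $\fp$ and $c,q\in(0,1)$ such that $\P(\sigma_\fp\text{ is $(r,c)$-uneven})\ge q$ for all small $r$.
\end{lemma}
\begin{proof}
Take $f\in C_c^\infty(\C)$ equal to $0$ on $\D_{1/3}$ and to $1$ on $\D_{1/3}(1)$. Let $\sigma'$ and $\sigma''$ be the restrictions of $\Gamma(0,1)$ to $[b,2b]$ and $[1-2b,1-b]$. Choose a rational $b>0$ so small that, with probability at least $3/4$, they lie in these two disks respectively.

As $s\downarrow0$, the $D_{h+sf}$-geodesic from $0$ to $1$ converges uniformly to $\Gamma(0,1)$, by uniqueness of the latter. By Lemma \ref{l:localsc}, we can fix $s>0$ such that the following event has probability at least $1/2$. The arcs $\sigma',\sigma''$ lie in the two disks, and the new geodesic contains both of them, on time intervals of length at least $b/2$ inside $[b/2,1-b/2]$.

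On this event, passing from $h$ to $h+sf$ multiplies the ratio
\[
\frac{\Cut_r(\sigma')/\ell(\sigma')}{\Cut_r(\sigma'')/\ell(\sigma'')}
\]
by $e^{\xi s}$. So for at least one of the two fields, the ratio or its inverse is at least $e^{\xi s/2}$. Both counts tend to infinity as $r\to0$.

Let $\fp=(0,1,b/2,1-b/2)$ and $c=\min\{b/2,\xi s/4\}$. For small $r$, with probability at least $1/3$ the segment $\sigma_\fp$ is $(r,c)$-uneven for one of the two fields. Modulo constants, the law of $h+sf$ has a square integrable density with respect to that of $h$. The Cauchy--Schwarz inequality now gives the claim.
\end{proof}

\begin{lemma}\label{l:entropy}
Let $c\in(0,1)$, and let $g$ be a positive step function on $[0,1]$ with integral $1$. Call an interval $I$ \emph{unbalanced} if it has two subintervals of length at least $c|I|$ on which the averages of $g$ have ratio at least $1+c$. For $j\ge-1$, let $U_j$ be the union of the unbalanced intervals with length in $(2^{-j-2},2^{-j-1}]$. Then
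\[
\sum_{j\ge-1}|U_j|\le1+C\int_0^1\log(1/g),\qquad C=C(c).
\]
\end{lemma}
\begin{proof}
View $[0,1]$ as a circle, and rotate its dyadic partitions by one uniform random shift. Let $g_j$ be the conditional expectation of $g$ on the partition into cells of length $2^{-j}$. Set $H_j=\int\log(1/g_j)$. By Jensen's inequality, $0\le H_j\le\int\log(1/g)$. Fix $m$ with $2^{3-m}\le c^2/10$, and let $\Phi(x)=x-1-\log x\ge0$. Since $\int g_{j+m}/g_j=1$,
\[
H_{j+m}-H_j=\int\Phi(g_{j+m}/g_j).
\]

Let $j\ge0$, and let $I$ be one of the intervals forming $U_j$. With probability at least $1/2$, it lies in a single cell of level $j$. In that case, suppose that $|g_{j+m}/g_j-1|\le c/10$ on every cell of level $j+m$ that meets $I$. Then the average of $g$ on any subinterval of length at least $c|I|$ lies between $(1-c/10)^2g_j$ and $(1+c/10)^2g_j$. This is impossible because $I$ is unbalanced. So one of these cells contributes at least $c'|I|$ to the integral, where $c'=c'(c)>0$.

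By the Vitali covering lemma, we can select disjoint such intervals of total length at least $|U_j|/5$. Each cell of level $j+m$ meets at most two of them. Hence the mean of $H_{j+m}-H_j$ over the shift is at least $c'|U_j|/20$. Finally, $\sum_{j\ge0}(H_{j+m}-H_j)\le m\int\log(1/g)$, and $|U_{-1}|\le1$.
\end{proof}

For a path $\pi$ and $t\in(0,1)$, let $I_\pi(t,r)$ be the largest interval containing $t$ whose image lies in $\oD_r(\pi(t))$. Set
\[
\kappa_\pi(t)=\liminf_{r\to0}\frac{\log|I_\pi(t,r)|}{\log r}.
\]
This quantity is unchanged by similarities of the plane, by linear time changes, and by restriction to a neighborhood of $t$.

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: an entropy gap.} Take $\fp,c,q$ from Lemma \ref{l:uneven}. Apply Proposition \ref{p:plant} with $\fp_1=\fp_2=\fp$. Let $\cA_1$ be the set of all paths, and let $\cA_2$ be the set of $(r_{3n},c)$-uneven paths. Condition \eqref{e:hyp} holds for large $n$, since $r_{3n}/\lambda\le r_n$. We always have $\sum_{k<n}|X_k|\le n$. Therefore
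\begin{equation}\label{e:pos}
\P\Big(\sum_{k<n}|X_k|\ge\frac n{2N}\Big)\ge\frac1{2N}.
\end{equation}

Let $Z=\Cut_{r_{3n}}(\Pi)$, and take the greedy cutting of $\Pi$, which is minimal. Let $I(t)$ be the time interval of the piece containing $t$. Put $g(t)=1/(Z|I(t)|)$, so that each piece has mass $1/Z$.

Suppose that an interval $I$ contains exactly $i$ whole pieces. Then both $Z\int_Ig$ and $\Cut_{r_{3n}}(\Pi|_I)$ lie in $[i,i+2]$. For the second quantity, the lower bound follows from minimality. So the two differ by at most $2$. It follows that every interval $I_2$ in the definition of $X_k$ is unbalanced for $g$.

For each $t$, choose one interval $I_2$ for each $k$ with $t\in X_k$. By \eqref{e:nest}, the number of these intervals with length in a given range $(2^{-j-2},2^{-j-1}]$ is bounded in terms of $N$. Lemma \ref{l:entropy} gives
\[
\sum_{k<n}|X_k|\le C\sum_j|U_j|\le C'\Big(1+\int_0^1\log(Z|I(t)|)\,dt\Big).
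\]
Combine this with \eqref{e:pos} and Lemma \ref{l:cut}. There is $\alpha\in(0,1)$ such that, for all large $n$, with probability at least $1/(4N)$,
\[
\int_0^1\log(Z|I(t)|)\,dt\ge2\alpha n\qquad\text{and}\qquad Z\le e^{(3\Delta+\alpha/2)n}.
\]
On this event the integrand is at most $7n$, because $\Delta\le2$. So it is at least $\alpha n$ on a set of measure at least $\alpha/7$. For $t$ in that set,
\[
|I_\Pi(t,r_{3n})|\ge|I(t)|\ge e^{\alpha n}/Z\ge r_{3n}^{\Delta-\alpha/6}.
\]
Let $\Delta'=\Delta-\alpha/7$. By the reverse Fatou lemma, the set of $(h,t)$ for which the last bound holds for infinitely many $n$ has positive product measure. Hence, with positive probability, $\{t:\kappa_\Pi(t)<\Delta'\}$ has positive measure.

\emph{Step 2: from positive to full length.} For a path $\pi$, let $\mathsf m(\pi)=|\{t:\kappa_\pi(t)<\Delta'\}|$. Probe segments cover the interior of $\Pi$, and there are countably many probes. By Step 1 and the Lebesgue density theorem, some probe $\fp_1$ satisfies $\P(\mathsf m(\sigma_{\fp_1})>2/3)>0$.

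Suppose that $\P(\mathsf m(\sigma_{\fp'})<1)>0$ for some probe $\fp'$. In the same way, some probe $\fp_2$ then satisfies $\P(\mathsf m(\sigma_{\fp_2})<1/3)>0$. Apply Proposition \ref{p:plant} with $\cA_1=\{\mathsf m>2/3\}$ and $\cA_2=\{\mathsf m<1/3\}$. These sets do not depend on $n$, and \eqref{e:hyp} holds for every $n$.

Since $\Pi$ is injective, the lengths of the intervals $J$ in the definition of $X_k$ tend to $0$ uniformly as $k\to\infty$. A Lebesgue point of the indicator of $\{\kappa_\Pi<\Delta'\}$ therefore lies in only finitely many $X_k$. So $\E|X_k|\to0$, which contradicts Proposition \ref{p:plant}.

Thus $\mathsf m(\sigma_{\fp'})=1$ almost surely for every probe $\fp'$. It follows that, almost surely, $\mathsf m(P)=1$ for every geodesic $P$.

\emph{Step 3: the dimension bound.} Let $E=\{P(t):\kappa_P(t)<\Delta'\}$, and let $\mu_P$ be the image of Lebesgue measure under $P$. The set $E$ is Borel and $\mu_P(E)=1$. Each $x\in E$ satisfies $\mu_P(\oD_r(x))\ge r^{\Delta'}$ for arbitrarily small $r$. By the Vitali covering lemma, $E$ has finite $\Delta'$-dimensional Hausdorff measure. Hence $\dim_HE\le\Delta'$.
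\end{proof}

\end{document}
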